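\documentclass{article}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\ee}{\mathrm e}
\newcommand{\RRe}{\operatorname{Re}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\al}{{\boldsymbol\alpha}}
\newcommand{\be}{{\boldsymbol\beta}}
\newcommand{\at}[1]{{\boldsymbol e_{#1}}}

\title{Balanced multicolour P\'olya urns:\\ moments, support and density via a martingale and a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

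\begin{document}
\maketitle

\begin{abstract}
Along a large Jordan space of its replacement matrix, a balanced, tenable and irreducible P\'olya urn is governed by a limit random variable $W$. Mailler proved, in discrete and in continuous time, that $W$ is moment-determined, has full support and has a density. We give a short proof of all these statements, without Fourier analysis and without induction on moments. The proof also shows that the continuous time limit has a finite exponential moment, which was left open in that work.
\end{abstract}

\tableofcontents

\section{Introduction}
P\'olya urns are among the simplest models of reinforcement, and they describe the growth of several data structures, such as $m$-ary search trees. An urn with $d$ colours is specified by a non-zero initial composition $\al\in\mathbb N^d$ and an integer replacement matrix $R=(a_{i,j})_{1\le i,j\le d}$. Balls are drawn uniformly, one at a time and with replacement, and a draw of colour $c$ adds the $c$th row of $R$ to the composition. With $\theta_i=\max(1,-a_{i,i})$, the assumptions are as follows.
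\begin{itemize}
\item[$\mathtt{(T)}$] We have $a_{c,i}\ge0$ for $c\ne i$, and each $\theta_i$ divides $\alpha_i,a_{1,i},\dots,a_{d,i}$.
\item[$\mathtt{(B)}$] All rows of $R$ have the same sum $S\ge1$.
\item[$\mathtt{(I)}$] Every colour $c$ is \emph{dominating}: for each $i$, some $n\ge0$ satisfies $(R^n)_{c,i}>0$.
\end{itemize}

Consider a Jordan space whose eigenvalue $\lambda$ satisfies $S/2<\RRe\lambda<S$. The renormalised projection of the composition on this space converges, both in discrete time \cite{Pou08} and in continuous time \cite{Jan04}. This defines two scalar random variables $W^{DT}_\al$ and $W^{CT}_\al$. Mailler \cite{Mai18} showed that, for every $\al$, both variables
\begin{itemize}
\item are moment-determined, the Laplace series of $W^{DT}_\al$ being everywhere convergent;
\item have support $\R$ if $\lambda$ is real, and $\CC$ otherwise;
\item have a density on this support.
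\end{itemize}

Her proof extends the work of Chauvin, Mailler and Pouyanne on two colours \cite{CMP15}, and that of Chauvin, Liu and Pouyanne on $m$-ary search trees \cite{CLP12,CLP14}, where exponential moments are also obtained. It rests on two systems of smoothing equations. One gives a recursion on moments, which is bounded by induction. The other gives equations for the Fourier transforms, whose decay is established in several stages by Liu's method \cite{Liu01}. The later density theorems of Leckey \cite{Lec16} (for systems) and of Damek and Mentemeier \cite{DM18} (for one complex equation) also go through the decay of Fourier transforms. Working directly on the process, Kuba and Sulzbach \cite{KS15} obtained densities and tail bounds for two colours, and Janson \cite{Jan25} bounded the moments of any fixed order for general balanced urns.

We prove the three statements by three short arguments.
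\begin{itemize}
\item \emph{Moments.} With $\sigma=\RRe\lambda/S$, the variable $W^{DT}_\al$ is the limit of a martingale whose $n$th increment is $O(n^{-\sigma})$. Comparing a sum with an integral bounds its Laplace transform by $C\exp(C|z|^{1/\sigma})$. The exponent $1/\sigma$ is exactly what is needed to pass to continuous time.
\item \emph{Support.} The variable $W^{DT}_\al$ is a randomly weighted sum of the limits of arbitrarily many sub-urns. One large weight and many equal small weights are enough to approach any point.
\item \emph{Density.} Given the limits of the sub-urns, this sum is a smooth function of the weights. It is almost everywhere a submersion as soon as three of these limits are non-zero.
\end{itemize}

Several ingredients are borrowed. The martingale is classical (see \cite{Pou08}). We estimate it by the method of Hoeffding and Azuma \cite{Hoe63,Azu67}, treating large increments linearly and small ones quadratically, as is done for Rademacher sums in \cite{MS90}. The decomposition into sub-urns is found in \cite{CMP15,KN14,Mai18}. The stability of the support that follows from it, and the use of the spiral $t\mapsto t^{\lambda/S}$, appear in \cite{CLP12,Mai18}. Conditioning on the sub-limits and changing variables is the idea used by Tan and Hadjicostas \cite{TH95} for the real-valued Quicksort limit. To our knowledge, these ideas have not previously been combined to treat multicolour urns. Apart from textbook facts, we quote only the convergence theorem that defines $W^{DT}_\al$ and $W^{CT}_\al$.

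\medskip
{\bf Plan of the paper:} Section~\ref{sec:prelim} defines the limits and states the results. Section~\ref{sec:branching} derives the decomposition into sub-urns. Section~\ref{sec:moments} treats the moments, and Section~\ref{sec:density} the support and the density.

\subsection{Discussion of the hypotheses}
Call a composition $\be\in\mathbb N^d\setminus\{0\}$ \emph{admissible} if $\theta_i$ divides $\beta_i$ for all $i$. Under $\mathtt{(T)}$, the urn only visits admissible compositions. As in \cite{Mai18}, the result on moments is stated with $\mathtt{(I)}$ replaced by the following assumption.
\begin{itemize}
\item[$\mathtt{(S)}$] The eigenvalue $S$ of $R$ is simple, it is an eigenvalue of the restriction of $R$ to the dominating colours, and $\al$ contains a ball of a dominating colour.
\end{itemize}
We use $\mathtt{(S)}$ only to quote Theorem~\ref{th:limits}. Under $\mathtt{(B)}$, $\mathtt{(T)}$ and $\mathtt{(I)}$, the Perron--Frobenius theorem applies to $R+(\max_i\theta_i)I_d$. It shows that $\mathtt{(S)}$ holds for every admissible initial composition, and that ${}^t\!R\,y=Sy$ for some vector $y$ with positive coordinates.

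\section{Preliminaries and statement of the main results}\label{sec:prelim}

\subsection{Jordan decomposition}
Compositions are column vectors, on which $A={}^t\!R$ acts. Fix a Jordan decomposition of $A$ and one of its spaces $E$, of dimension $\nu+1$, with eigenvalue $\lambda$, eigenvector $v$ and projection $\pi_E$. We set
\[\mu=\lambda/S,\qquad \sigma=\RRe\mu,\]
and assume throughout that $\lambda$ is {\bf large}, that is, $1/2<\sigma<1$. If $\lambda$ is real, then $v$ and $\pi_E$ are taken real, as usual, and we put $\K=\R$. Otherwise we put $\K=\CC$. With $0^\mu=0$, the map $t\mapsto t^\mu$ is continuous on $[0,\infty)$.

The map $(A-\lambda)^\nu$ sends $E$ onto $\CC v$, so the formula
\[\ell(x)\,v=S^{\mu-\nu}(A-\lambda)^\nu\pi_E(x)\]
defines a non-zero linear form $\ell$. It maps $\R^d$ into $\K$ and satisfies $\ell(Ax)=\lambda\ell(x)$.

\subsection{State of the art}
Let $U(n)$ be the composition after $n$ draws, and write $\|\be\|$ for the number of balls in a composition $\be$. Thus $\|U(n)\|=\|\al\|+nS$. In the continuous time urn $U^{CT}$ of Athreya and Karlin \cite{AK68}, each ball is drawn at rate one. If $\tau_n$ is the time of the $n$th draw, then $U(n)=U^{CT}(\tau_n)$.

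\begin{theorem}[Pouyanne \cite{Pou08}; Janson \cite{Jan04}, with Remark~4.2 there]\label{th:limits}
Under $\mathtt{(B)}$, $\mathtt{(T)}$ and $\mathtt{(S)}$, there are $\K$-valued random variables $W^{DT}_\al$ and $W^{CT}_\al$ such that, almost surely and in $L^1$,
\[\lim_{n\to\infty}\frac{\pi_E(U(n))}{n^\mu\ln^\nu n}=\frac{W^{DT}_\al}{\nu!}\,v,
\qquad
\lim_{t\to\infty}\frac{\pi_E(U^{CT}(t))}{t^\nu\ee^{\lambda t}}=\frac{W^{CT}_\al}{\nu!}\,v.\]
\end{theorem}

We recall the standard connection between these limits. Let $\rho=\|\al\|/S$. By $\mathtt{(B)}$, the waiting times $\tau_{n+1}-\tau_n$ are exponential with rates $S(\rho+n)$, independent of each other and of $(U(n))_{n\ge0}$. Hence $\ee^{-S\tau_n}$ has law $\mathrm{Beta}(\rho,n)$, and the positive martingale $(\rho+n)\ee^{-S\tau_n}$ converges to a $\mathrm{Gamma}(\rho)$ variable $\xi$. This gives the first relation below, and taking $t=\tau_n$ in Theorem~\ref{th:limits} gives the second: almost surely,
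\begin{equation}\label{eq:connection}
\lim_{t\to\infty}\ee^{-St}\|U^{CT}(t)\|=S\xi,\qquad
W^{CT}_\al=S^\nu\xi^\mu\,W^{DT}_\al,\qquad\text{with $\xi$ independent of $W^{DT}_\al$.}
\end{equation}

\subsection{Statement of the main results}
\begin{definition}
We call a complex random variable $Z$ {\bf moment-determined} if its law is the only one with the mixed moments $\E[Z^p\bar Z^q]$, $p,q\ge1$.
\end{definition}

The next two theorems are the main results of \cite{Mai18}, strengthened by the estimates~\eqref{eq:main}.

\begin{theorem}\label{th:moments}
Assume $\mathtt{(B)}$, $\mathtt{(T)}$ and $\mathtt{(S)}$. For every initial composition $\al$, there are $C,\varepsilon>0$ such that
\begin{equation}\label{eq:main}
\E\,\ee^{r|W^{DT}_\al|}\le C\exp\big(Cr^{1/\sigma}\big)\quad\text{for all }r\ge0,
\qquad\text{and}\qquad
\E\,\ee^{\varepsilon|W^{CT}_\al|}<\infty.
\end{equation}
In particular, the Laplace series of $W^{DT}_\al$ converges on all of $\CC$, and both $W^{DT}_\al$ and $W^{CT}_\al$ are moment-determined.
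\end{theorem}

\begin{theorem}\label{th:density}
Assume $\mathtt{(B)}$, $\mathtt{(T)}$ and $\mathtt{(I)}$. For every initial composition $\al$, both $W^{DT}_\al$ and $W^{CT}_\al$ have support $\K$ and have a density with respect to Lebesgue measure on $\K$.
\end{theorem}

From now on, we abbreviate $W^{DT}_\al$ to $W_\al$.

\section{Continuous time branching process -- Decomposition}\label{sec:branching}
We first express $W_\al$ through the form $\ell$. After this, the size of the Jordan block plays no role.

\begin{lemma}\label{lem:form}
Under $\mathtt{(B)}$, $\mathtt{(T)}$ and $\mathtt{(S)}$, almost surely,
\[W_\al=\lim_{t\to\infty}\frac{\ell(U^{CT}(t))}{\|U^{CT}(t)\|^\mu}=\lim_{n\to\infty}\frac{\ell(U(n))}{\|U(n)\|^\mu}.\]
\end{lemma}

\begin{proof}
Let $(\mathcal F_s)$ be the filtration of $U^{CT}$. For $t\ge s$,
\[\E\big[\pi_E(U^{CT}(t))\mid\mathcal F_s\big]=\ee^{(t-s)A}\pi_E(U^{CT}(s))
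=\ee^{\lambda(t-s)}\sum_{j=0}^\nu\frac{(t-s)^j}{j!}(A-\lambda)^j\pi_E(U^{CT}(s)).\]
Divide by $t^\nu\ee^{\lambda t}$ and let $t\to\infty$. The $L^1$ convergence in Theorem~\ref{th:limits} gives
\[\E[W^{CT}_\al\mid\mathcal F_s]=S^{\nu-\mu}\ee^{-\lambda s}\ell(U^{CT}(s)).\]
This right-continuous martingale tends almost surely to $W^{CT}_\al$ as $s\to\infty$. Divide it by $(\ee^{-Ss}\|U^{CT}(s)\|)^\mu$ and use~\eqref{eq:connection} to get the first equality. The second follows by taking $t=\tau_n$.
\end{proof}

Following \cite{Mai18}, let $\at c$ be the {\bf atomic composition} made of $\theta_c$ balls of colour $c$. Every admissible composition is a sum of atomic ones.

\begin{proposition}\label{prop:decomp}
Assume $\mathtt{(B)}$, $\mathtt{(T)}$ and $\mathtt{(I)}$. Let $\be=\at{c_1}+\dots+\at{c_N}$ be such that $\PP(U(n)=\be)>0$. Then $N\ge nS/\max_i\theta_i$ and, given $U(n)=\be$, the variable $W_\al$ has the law of
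\[\sum_{k=1}^N V_k^\mu\,W_k,\qquad V_k=\frac{\xi_k}{\xi_1+\dots+\xi_N}.\]
Here $\xi_k$ has law $\mathrm{Gamma}(\theta_{c_k}/S)$, $W_k$ has the law of $W_{\at{c_k}}$, and these $2N$ variables are independent.
\end{proposition}

\begin{proof}
The bound on $N$ holds because $\|\be\|\ge nS$. By Lemma~\ref{lem:form} and the Markov property, the conditional law of $W_\al$ is the law of $W_\be$.

Run the continuous time urn from $\be$, with the balls of each colour $c$ grouped in packets of $\theta_c$. Such a packet is drawn at rate $\theta_c$. It is then replaced by $a_{c,i}/\theta_i+\mathbf 1_{c=i}$ packets of each colour $i$, and these numbers are non-negative integers by $\mathtt{(T)}$. Packets evolve independently, so $U^{CT}=X_1+\dots+X_N$, where the $X_k$ are independent continuous time urns started from the $\at{c_k}$. By linearity,
\[\frac{\ell(U^{CT}(t))}{\|U^{CT}(t)\|^\mu}
=\sum_{k=1}^N\bigg(\frac{\|X_k(t)\|}{\sum_j\|X_j(t)\|}\bigg)^{\!\mu}\,\frac{\ell(X_k(t))}{\|X_k(t)\|^\mu}.\]
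Let $t\to\infty$, and apply Lemma~\ref{lem:form} and~\eqref{eq:connection} to each urn.
\end{proof}

The vector $V=(V_1,\dots,V_N)$ has a Dirichlet law. We only use that it has a positive density on the interior of the simplex $\Delta_N=\{p\in[0,1]^N:\sum_kp_k=1\}$.

\section{Moments -- Proof of Theorem~\ref{th:moments}}\label{sec:moments}
In this section we assume $\mathtt{(B)}$, $\mathtt{(T)}$ and $\mathtt{(S)}$. Let $\kappa_\al=S^{-\mu}\,\Gamma(\rho)/\Gamma(\rho+\mu)$, where $\rho=\|\al\|/S$. This constant is non-zero, and it is positive if $\lambda$ is real.

\begin{lemma}\label{lem:martingale}
The variable $W_\al$ is the almost sure limit of a martingale $(M_n)$ such that $|M_n-M_{n-1}|\le b\,n^{-\sigma}$ for some constant $b$. Moreover, $\E W_\al=M_0=\kappa_\al\,\ell(\al)$.
\end{lemma}

\begin{proof}
Given the first $n$ draws, $U(n+1)-U(n)$ has mean $AU(n)/\|U(n)\|$, so $\ell(U(n+1))$ has mean $\big(1+\frac{\mu}{\rho+n}\big)\ell(U(n))$. We thus obtain a martingale by setting
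\[M_n=\frac{\kappa_\al\,\ell(U(n))}{g_n},\qquad
g_n=\prod_{k=0}^{n-1}\Big(1+\frac\mu{\rho+k}\Big)=\frac{\Gamma(\rho)\,\Gamma(\rho+n+\mu)}{\Gamma(\rho+\mu)\,\Gamma(\rho+n)}\sim\kappa_\al(Sn)^\mu,\]
and $M_n\to W_\al$ by Lemma~\ref{lem:form}. Its increments are
\[M_n-M_{n-1}=\frac{\kappa_\al}{g_n}\;\ell\bigg(U(n)-U(n-1)-\lambda\frac{U(n-1)}{\|U(n-1)\|}\bigg).\]
The argument of $\ell$ is bounded by a constant, which gives the bound $b\,n^{-\sigma}$. Since $2\sigma>1$, the martingale is bounded in $L^2$, and so $\E W_\al=M_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:moments}]
By convexity, a centred real variable $D$ with $|D|\le x$ satisfies $\E\,\ee^D\le\cosh x$. For $z\in\CC$, apply this conditionally to each increment of $\RRe(zM_n)$. Fatou's lemma then gives
\[\ln\E\,\ee^{\RRe(z(W_\al-M_0))}\le\sum_{n\ge1}\ln\cosh\big(b|z|n^{-\sigma}\big)
\le\int_0^\infty\ln\cosh\big(b|z|s^{-\sigma}\big)\,ds=J\,(b|z|)^{1/\sigma},\]
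where $J=\int_0^\infty\ln\cosh(s^{-\sigma})\,ds$. This integral is finite because $\ln\cosh x\le\min(x,x^2)$ and $1/2<\sigma<1$.

For every $w\in\CC$, one of the four numbers $z=r(\pm1\pm\mathrm i)$ satisfies $r|w|\le\RRe(zw)$. Summing over these four values, and using $r\le1+r^{1/\sigma}$, proves the first estimate in~\eqref{eq:main}. Conditioning on $\xi$ in~\eqref{eq:connection}, we deduce
\[\E\,\ee^{\varepsilon|W^{CT}_\al|}=\E\,\ee^{\varepsilon S^\nu\xi^\sigma|W_\al|}\le C\,\E\exp\big(C(\varepsilon S^\nu)^{1/\sigma}\xi\big).\]
Since $\xi$ has a Gamma law, this is finite when $C(\varepsilon S^\nu)^{1/\sigma}<1$.

Finally, let $Z$ be either limit, and let $Y$ have the same mixed moments for $p,q\ge1$. The finite measures $|z|^2\,\PP(Z\in dz)$ and $|z|^2\,\PP(Y\in dz)$ on $\R^2$ have the same moments of all orders, and the first has an exponential moment. They are therefore equal, by \cite[Theorem~30.1]{Bil95} and the Cram\'er--Wold device. So the laws of $Y$ and $Z$ agree on $\CC\setminus\{0\}$, and hence on $\CC$.
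\end{proof}

\begin{remark}
For two colours, \cite{CMP15} and \cite{Mai18} report from \cite{CPS11} that the Laplace series of $W^{CT}$ has radius of convergence zero. Theorem~\ref{th:moments} contradicts that statement, so we give an independent check. A large irreducible two-colour urn has non-negative entries. Conditioning on the first draw shows that the formal Laplace series $F_c$ of $W^{CT}_{\at c}$ satisfy
\[\lambda zF_c'=F_c\,F_1^{a_{c,1}}F_2^{a_{c,2}}-F_c,\qquad F_c(0)=1\qquad(c=1,2).\]
This is a Briot--Bouquet system, and it is classical that formal power series solutions of such systems converge near $0$. Nothing else in the paper uses this remark.
\end{remark}

\section{Support and densities -- Proof of Theorem~\ref{th:density}}\label{sec:density}
In this section we assume $\mathtt{(B)}$, $\mathtt{(T)}$ and $\mathtt{(I)}$.

\subsection{Support}
\begin{lemma}\label{lem:stable}
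The variables $W_{\at1},\dots,W_{\at d}$ have the same support $\Sigma$, and $\Sigma\subseteq\Supp W_\al$ for all admissible $\al$. Moreover, $\sum_{k=1}^mp_k^\mu z_k\in\Sigma$ for all $m\ge1$, $p\in\Delta_m$ and $z_1,\dots,z_m\in\Sigma$.
\end{lemma}

\begin{proof}
Suppose that the urn can go from $\al$ to $\be=\at{c_1}+\dots+\at{c_N}$. Proposition~\ref{prop:decomp}, independence and continuity give
\begin{equation}\label{eq:support}
\sum_{k=1}^Np_k^\mu z_k\in\Supp W_\al\qquad\text{for all }p\in\Delta_N\text{ and }z_k\in\Supp W_{\at{c_k}}.
\end{equation}
By $\mathtt{(I)}$, we can choose $\be$ to contain any given colour $c$. Taking for $p$ a vertex of $\Delta_N$ yields $\Supp W_{\at c}\subseteq\Supp W_\al$. This applies in particular to atomic $\al$, so the $d$ atomic supports coincide. For the last claim, use~\eqref{eq:support} with $\al$ atomic and $N\ge m$, completing $p$ with zeros.
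\end{proof}

\begin{proposition}\label{prop:support}
We have $\Sigma=\K$.
\end{proposition}

\begin{proof}
Let $x,z\in\Sigma$. Let $w$ be any non-zero complex number if $\K=\CC$, and any positive number if $\K=\R$. The argument of $t^\mu$ is $\operatorname{Im}(\mu)\ln t$, so in both cases there is a sequence $t\downarrow0$ along which $t^\mu=t^\sigma w/|w|$. Put $m=\lfloor|w|t^{-\sigma}\rfloor$. Then $mt^\mu\to w$, while $mt\to0$ because $\sigma<1$. For small $t$, Lemma~\ref{lem:stable} with the weights $(1-mt,t,\dots,t)\in\Delta_{m+1}$ gives $(1-mt)^\mu x+mt^\mu z\in\Sigma$. Since $\Sigma$ is closed,
\[x+wz\in\Sigma.\]
It is thus enough to find in $\Sigma$ a non-zero point if $\K=\CC$, and points of both signs if $\K=\R$.

By Lemma~\ref{lem:martingale}, $\E W_{\at c}=\kappa_{\at c}\ell(\at c)$. These means are not all zero, since $\ell\ne0$. This settles the case $\K=\CC$. If $\K=\R$, take $y$ with positive coordinates and $Ay=Sy$. Then $S\ell(y)=\ell(Ay)=\lambda\ell(y)$, so $\ell(y)=0$. Hence the numbers $\ell(\at c)$ take both signs, and so do the means $\E W_{\at c}$.
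\end{proof}

\subsection{Densities}
\begin{lemma}\label{lem:submersion}
Let $V$ be as in Proposition~\ref{prop:decomp}, and fix $w_1,\dots,w_N\in\K$, at least three of which are non-zero. Then $\sum_kV_k^\mu w_k$ has a density on $\K$.
\end{lemma}

\begin{proof}
Say $w_1w_2w_3\ne0$, and let $F(p)=\sum_kp_k^\mu w_k$ on the interior of $\Delta_N$. The image of the differential of $F$ at $p$ is the real span of the numbers $\mu(p_j^{\mu-1}w_j-p_k^{\mu-1}w_k)$. It equals $\K$ unless the points $p_k^{\mu-1}w_k$ all lie in one real affine hyperplane of $\K$, that is, in a point if $\K=\R$ or a line if $\K=\CC$. At $p=V$, these points are, up to a common non-zero factor, the \emph{independent} variables
\[Q_k=\xi_k^{\mu-1}w_k.\]

Let $k\le3$, and let $H=\{z\in\K:\RRe(hz)=u\}$ be a hyperplane, with $h\in\K\setminus\{0\}$ and $u\in\R$. The function $s\mapsto\RRe(hw_ks^{\mu-1})$ is analytic and non-constant on $(0,\infty)$, so it takes the value $u$ at most countably often. As $\xi_k$ has a density, $\PP(Q_k\in H)=0$. By independence, almost surely $Q_1\ne Q_2$ and, if $\K=\CC$, the point $Q_3$ is off the line through $Q_1$ and $Q_2$.

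Thus $V$ lies almost surely in the open set $O$ on which $F$ is a submersion. By the implicit function theorem, $O$ is covered by countably many charts in which $F$ is a linear projection onto $\K$. By Fubini's theorem, $O\cap F^{-1}(B)$ is then Lebesgue-null for every null Borel set $B\subseteq\K$. Since $V$ has a density, $\PP(F(V)\in B)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:density}]
Lemma~\ref{lem:stable} and Proposition~\ref{prop:support} show that $\Supp W_\al=\K$ for all admissible $\al$. In particular, $q=\max_c\PP(W_{\at c}=0)<1$.

Let $B\subseteq\K$ be a null Borel set. In Proposition~\ref{prop:decomp}, with $n$ large enough that $N\ge3$, condition on $W_1,\dots,W_N$ and apply Lemma~\ref{lem:submersion}:
\[\PP\big(W_\al\in B\mid U(n)=\be\big)\le\PP(\text{at most two of the $W_k$ are non-zero})\le\binom N2q^{N-2}.\]
Since $N\ge nS/\max_i\theta_i$, this bound tends to $0$ as $n\to\infty$, uniformly in $\be$. Hence $\PP(W_\al\in B)=0$, and $W_\al$ has a density.

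By~\eqref{eq:connection}, conditionally on $\xi$, the variable $W^{CT}_\al$ is distributed as $W_\al$ times a non-zero constant in $\K$. It therefore also has support $\K$ and a density.
\end{proof}

\section{Conclusion and open problems}
The main theorems of \cite{Mai18} follow from one bound on martingale increments and one decomposition of the urn. The estimates~\eqref{eq:main} also answer two questions raised there: the Laplace transform of $W^{CT}_\al$ converges near the origin, and neither limit has heavy tails. Indeed, Markov's inequality gives, for some $c,C>0$ and all $x\ge0$,
\[\PP(|W^{DT}_\al|>x)\le C\exp\big(-cx^{1/(1-\sigma)}\big),\qquad\PP(|W^{CT}_\al|>x)\le C\ee^{-cx}.\]
For the closely related elephant random walk, the exponent $1/(1-\sigma)$ is exact, by the much finer analysis of Gu\'erin, Laulin, Raschel and Simon \cite{GLRS24}. We have proved no lower bound: is this exponent exact for all the urns considered here?

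Our argument gives the existence of the densities, which is what Theorem~\ref{th:density} asserts, but not the regularity that Fourier methods provide in discrete time \cite{Lec16}. Can a quantitative form of Lemma~\ref{lem:submersion} recover it?

\end{document}
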